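\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of concentration in a selection model with space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
A population structured by trait and space, and competing for a diffusing nutrient,
concentrates on one trait at each point when selection is fast. Mirrahimi and Perthame
proved this by means of a constrained equation for the Hopf--Cole transform and a
differential equation for the selected trait.

We give a shorter proof. The selected trait maximizes an explicit quotient, in which the
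nutrient enters only through its time integral, and the total density obeys a scalar
relaxation equation. These two facts give convergence of the whole family at all positive
times, with regularity bounds that are uniform in time. When the nutrient equation is
elliptic, they also improve the known weak convergence to pointwise convergence.
\end{abstract}

\section{Setting of the problem}
\label{sec:pb}

We consider cells which differ by a trait $x\in[0,1]$ and a position $y\in\R$, and which
compete for a nutrient. In the limit of fast selection, a single trait survives at each
place and time. Our purpose is an elementary proof of this fact, in the form given by
Mirrahimi and Perthame \cite[Theorem~1.1]{MP}.

The model goes back to the study of drug resistance in tumors in \cite{LLCEP}. The density
$n_\e(y,x,t)$ of cells and the concentration $c_\e(y,t)$ of nutrient satisfy, for $t>0$,
\begin{gather}
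\e\,\p_t n_\e=\big[r(x)c_\e-d(x)(1+\varrho_\e)\big]n_\e,
\qquad \varrho_\e(y,t)=\int_0^1 n_\e(y,x,t)\dd x,\label{eq:n}\\
\p_t c_\e-\p_{yy}c_\e+(\lb+\varrho_\e)c_\e=\lb c_B,\qquad c_\e(y,0)=c^0(y).\label{eq:c}
\end{gather}
Here $r$ and $d$ are the proliferation and death rates, and $\lb,c_B>0$ describe the supply
of nutrient. Solutions are understood to be continuous, with $c_\e$ and $\varrho_\e$ bounded
on bounded time intervals, and \eqref{eq:c} holds in the sense of distributions.

Without space, selection equations of this kind are studied in \cite{Pbook,DJMR}. The usual
tool for their singular limits is the change of unknown $u_\e=\e\ln n_\e$, which leads to a
Hamilton--Jacobi equation with the constraint $\max_x u=0$; see \cite{DJMP,PB,LMP}, and
\cite{MR,GMR} for uniqueness and error estimates. The proof in \cite{MP} adapts this method
to \eqref{eq:n}--\eqref{eq:c}. It extracts subsequences for each $y$, identifies two weak
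limits of $\varrho_\e$, and derives a differential equation for the selected trait from third
order estimates. It then concludes with a Lebesgue point argument from \cite{PB} and a strong
convergence argument from \cite{LMP}. Jabin and Schram \cite{JS} later treated an elliptic
nutrient equation, with mutations, under a smallness condition on the data.

\medskip
We make the following assumptions. The rates satisfy
\begin{equation}\label{as:rd}
r,d\in C^2([0,1]),\qquad r,d>0,\qquad r''\le0\le d''.
\end{equation}
We set
\[
q=\frac rd,\qquad \varrho_M=c_B\max q-1,\qquad c_m=\frac{\lb c_B}{\lb+\varrho_M},
\qquad \varrho_m=c_m\min q-1,
\]
and require
\begin{gather}
0<\varrho_m\le\varrho_\e(y,0)\le\varrho_M,\label{as:rho}\\
c^0\in W^{1,\infty}(\R),\qquad c_m\le c^0\le c_B.\label{as:c}
\end{gather}
The initial density is $n_\e(y,x,0)=e^{u^0_\e(y,x)/\e}$, where $u^0_\e$ is continuous and
\begin{equation}\label{as:u}
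u^0_\e\to u^0\ \text{ locally uniformly in }\R\times[0,1],\qquad
|\p_xu^0|\le K^0,\qquad \p_{xx}u^0\le-a<0,
\end{equation}
the derivatives being distributional. These are the hypotheses of \cite{MP}, without the
bounds on third derivatives, the strict signs of $r''$ and $d''$, and the compatibility
condition at $t=0$. Finally, for Lipschitz continuity in $y$ of the trait and of the total
density, and for nothing else, we use
\begin{equation}\label{as:lip}
\omega(y,y'):=\|u^0(y,\cdot)-u^0(y',\cdot)\|_{W^{1,\infty}(0,1)}\le K^0|y-y'|.
\end{equation}

\begin{theorem}[Parabolic case]\label{th:1}
Assume \eqref{as:rd}--\eqref{as:u}. There are bounded continuous functions $c,\varrho,X$ on
$\R\times[0,\infty)$ such that, as $\e\to0$, the whole family of solutions of
\eqref{eq:n}--\eqref{eq:c} satisfies
\begin{align*}
&c_\e\to c &&\text{locally uniformly in }\R\times[0,\infty),\\
&\varrho_\e\to\varrho &&\text{locally uniformly in }\R\times(0,\infty),\\
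&n_\e\rightharpoonup\varrho(y,t)\,\delta\big(x-X(y,t)\big)&&\text{weakly in measures.}
\end{align*}
The limits satisfy
\begin{gather}
\p_tc-\p_{yy}c+(\lb+\varrho)c=\lb c_B,\qquad c(y,0)=c^0(y),\label{eq:clim}\\
r(X)\,c-d(X)(1+\varrho)=0,\label{eq:R0}\\
X(y,t)=\operatorname*{arg\,max}_{0\le x\le1}\
\frac{u^0(y,x)+r(x)\int_0^tc(y,s)\dd s}{d(x)}.\label{eq:X}
\end{gather}
Uniformly on $\R\times[0,\infty)$, the functions $c$ and $\varrho$ are $\frac12$-H\"older
continuous in $t$, $c$ is Lipschitz continuous in $y$, and $X$ is Lipschitz continuous in $t$.
Under \eqref{as:lip}, $\varrho$ is also Lipschitz continuous in $y$ and
$X\in W^{1,\infty}(\R\times\R^+)$.
\end{theorem}

Condition \eqref{as:lip} is not displayed in \cite{MP}, but it is implicit there. The fifth
step of that proof uses Lipschitz dependence on $y$ of the initial trait $X^0$ and of
$\p_{xx}u^0$. In the setting of that step $u^0=\p_xu^0=0$ at $X^0$, and \eqref{as:lip} follows
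by integrating twice in $x$. The condition cannot simply be omitted. Take a constant
$c^0\in(c_m,c_B)$ and a continuous, non-Lipschitz function $X^0:\R\to[\frac14,\frac34]$. Let
$n_\e(y,\cdot,0)$ be the multiple of $e^{-(x-X^0(y))^2/\e}$ with mass $c^0q(X^0(y))-1$. All the
hypotheses displayed in \cite{MP} hold, but $X$ is continuous with $X(\cdot,0)=X^0$, and so
$X\notin W^{1,\infty}$.

\medskip
The proof rests on formula \eqref{eq:X}, which does not contain $\varrho$. The trait can
therefore be identified before any limit of $\varrho_\e$ is taken, and its regularity is that
of the maximum point of a given function. Once the trait is known, the equation for the total
mass gives the convergence of $\varrho_\e$ and \eqref{eq:R0} together.

The individual devices are classical. Integration of \eqref{eq:n} in time is standard for
pure selection, and it appears in \cite{MP} for the limit of $u_\e$. The equivalence of
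$\max(f-Md)=0$ and $M=\max f/d$ is the basis of fractional programming \cite{Din}. For
stability of maximum points under quadratic growth, see \cite[Section~4.4]{BS}. Fast
relaxation of the mass is used in \cite{JS}, in a two time scale analysis. We prove all that
we need, apart from textbook results such as the maximum principle and Duhamel's formula for
bounded solutions on $\R$.

Section~\ref{sec:prel} contains the bounds on $c_\e$ and $\varrho_\e$. Theorem~\ref{th:1} is
proved in Section~\ref{sec:limit}, using a heat kernel estimate which we check in
Section~\ref{sec:unif}. Section~\ref{sec:ell}, which is not needed for Theorem~\ref{th:1},
treats the elliptic nutrient equation, and Section~\ref{sec:concl} concludes. Throughout, $K$
denotes constants that do not depend on $\e$, $y$ or $t$.

\section{Preliminary bounds}
\label{sec:prel}

Integration of \eqref{eq:n} in $t$ gives
\begin{equation}\label{eq:explicit}
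n_\e=\exp\Big(\frac{d(x)}{\e}\Big[\frac{u^0_\e+r(x)C_\e}{d(x)}-D_\e\Big]\Big),
\qquad C_\e=\int_0^tc_\e\dd s,\quad D_\e=\int_0^t(1+\varrho_\e)\dd s.
\end{equation}
In particular $n_\e>0$. Integration in $x$ gives
\begin{equation}\label{eq:mass}
\e\,\p_t\varrho_\e=k_\e\,(q_\e c_\e-1-\varrho_\e),\qquad
k_\e=\int_0^1d(x)\,n_\e\dd x,\quad q_\e=\frac1{k_\e}\int_0^1r(x)\,n_\e\dd x,
\end{equation}
where $k_\e>0$ and $\min q\le q_\e\le\max q$. Part (i) below is \cite[Lemma~2.1]{MP}, and we
repeat its short proof.

\begin{lemma}\label{lm:est}
{\rm(i)} We have $c_m\le c_\e\le c_B$ and $\varrho_m\le\varrho_\e\le\varrho_M$.

\noindent{\rm(ii)} Let $\kappa=\varrho_m\min d$. For every $y$ and $0<h\le t$,
\[
\min_{[t-h,t]}(q_\e c_\e)(y,\cdot)-Ke^{-\kappa h/\e}\ \le\ 1+\varrho_\e(y,t)\ \le\
\max_{[t-h,t]}(q_\e c_\e)(y,\cdot)+Ke^{-\kappa h/\e}.
\]
\end{lemma}

\begin{proof}
(i) Since $\varrho_\e>0$, the constant $c_B$ is a supersolution of \eqref{eq:c}, so
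$c_\e\le c_B$. Hence $q_\e c_\e-1\le\varrho_M$, and \eqref{eq:mass} gives
$\varrho_\e\le\varrho_M$. This makes $c_m$ a subsolution of \eqref{eq:c}, so $c_\e\ge c_m$.
Hence $q_\e c_\e-1\ge\varrho_m$, and \eqref{eq:mass} gives $\varrho_\e\ge\varrho_m$.

(ii) Let $A$ be the maximum on the right. On $[t-h,t]$, the function $z=1+\varrho_\e-A$
satisfies $\e\,\p_tz\le-k_\e z$, with $k_\e\ge\kappa$ and $|z|\le K$. Thus
$z(t)\le Ke^{-\kappa h/\e}$. The lower bound is symmetric.
\end{proof}

\section{The limit}
\label{sec:limit}

\noindent{\em First step. A maximization problem.}
We have $\max_xu^0(y,x)=0$ for every $y$. Otherwise $\varrho_\e(y,0)$ would tend to $0$ or to
$\infty$, against \eqref{as:rho}. In particular $|u^0|\le K^0$. For $y\in\R$ and $s\ge0$, put
\[
G_{y,s}(x)=\frac{u^0(y,x)+s\,r(x)}{d(x)},\qquad 0\le x\le1 .
\]

\begin{lemma}\label{lm:xi}
The function $G_{y,s}$ has a unique maximum point $\xi(y,s)\in[0,1]$. The map $\xi$ is
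continuous, and
\begin{equation}\label{eq:xi}
|\xi(y,s)-\xi(y',s')|\le K\Big(\omega(y,y')+\frac{|s-s'|}{1+s'}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be a maximum point and $M=G_{y,s}(\xi)$. Since $\max_xu^0=0$, we have $M\ge0$.
Therefore $U=d\,(G_{y,s}-M)=u^0+sr-Md$ satisfies $U''\le-a$, as well as $U\le0=U(\xi)$. For
$x\in[0,1]$ and $0<\sigma<1$, it follows that
\[
0\ge U\big(\xi+\sigma(x-\xi)\big)\ge\sigma U(x)+\tfrac a2\,\sigma(1-\sigma)(x-\xi)^2 .
\]
We divide by $\sigma d(x)$ and let $\sigma\to0$. With $\alpha=a/(2\max d)$, this gives
\begin{equation}\label{eq:quad}
G_{y,s}(\xi)-G_{y,s}(x)\ge\alpha\,(x-\xi)^2,
\end{equation}
whether or not $\xi$ is an endpoint. So the maximum point is unique. It is continuous in
$(y,s)$ because $G$ is jointly continuous and $[0,1]$ is compact.

Now let $\xi'=\xi(y',s')$ and
\[
W:=G_{y,s}-\frac{1+s}{1+s'}\,G_{y',s'}
=\frac{u^0(y,\cdot)-u^0(y',\cdot)}{d}+\frac{s-s'}{1+s'}\;\frac{r-u^0(y',\cdot)}{d}.
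\]
By \eqref{eq:quad} and the inequality $G_{y',s'}(\xi')\ge G_{y',s'}(\xi)$,
\[
\alpha\,(\xi-\xi')^2\le W(\xi)-W(\xi')\le\|\p_xW\|_\infty\,|\xi-\xi'| .
\]
The second expression for $W$ now gives \eqref{eq:xi}.
\end{proof}

\step{Second step. Concentration.}
By Lemma~\ref{lm:heat} below and the Arzel\`a--Ascoli theorem, every sequence $\e\to0$ has a
subsequence along which $c_\e\to c$ locally uniformly in $\R\times[0,\infty)$. We work along
it until the last step. Then $C_\e\to C:=\int_0^tc\dd s$ locally uniformly. We define the
continuous function
\[
X(y,t)=\xi\big(y,C(y,t)\big),
\]
which is \eqref{eq:X}.

Let $(y_\e,t_\e)\to(y,t)$, and evaluate \eqref{eq:explicit} at $(y_\e,t_\e)$. It reads
$n_\e=e^{d\,(G_\e-D_\e)/\e}$, where $D_\e$ is a number and $G_\e\to G:=G_{y,C(y,t)}$ uniformly
on $[0,1]$. We have
\[
\liminf_{\e\to0}D_\e\ge\max G .
\]
If not, along a subsequence $G_\e-D_\e$ would exceed a positive constant on a fixed interval,
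and $\varrho_\e$ would tend to infinity.

Since $X(y,t)$ is the only maximum point of $G$, it follows that outside any neighborhood of
this point $G_\e-D_\e$ is eventually below a negative constant. There $n_\e\to0$ uniformly. As
$\varrho_\e\ge\varrho_m>0$, we obtain
\begin{equation}\label{eq:conc}
\frac{n_\e(y_\e,\cdot,t_\e)}{\varrho_\e(y_\e,t_\e)}\rightharpoonup\delta_{X(y,t)},
\qquad\text{and hence}\qquad q_\e(y_\e,t_\e)\to q\big(X(y,t)\big).
\end{equation}
The points $(y_\e,t_\e)$ were arbitrary, so $q_\e\to q(X)$ locally uniformly.

\step{Third step. Strong convergence of $\varrho_\e$.}
Define the continuous function $\varrho=q(X)\,c-1$, so that \eqref{eq:R0} holds. We have just
shown that $q_\e c_\e\to1+\varrho$ locally uniformly. In Lemma~\ref{lm:est}(ii), let first
$\e\to0$ and then $h\to0$. This gives $\varrho_\e\to\varrho$ locally uniformly in
$\R\times(0,\infty)$.

By \eqref{eq:conc}, $n_\e(y,\cdot,t)\rightharpoonup\varrho(y,t)\,\delta_{X(y,t)}$ for every $y$
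and $t>0$. Dominated convergence then gives weak convergence of $n_\e$ as a measure in
$(y,x,t)$. It also allows us to pass to the limit in \eqref{eq:c}, which gives
\eqref{eq:clim}.

\step{Fourth step. Regularity.}
The function $c$ inherits the bounds of Lemmas~\ref{lm:est} and~\ref{lm:heat}. Therefore
\[
|C(y,t)-C(y',t')|\le c_B|t-t'|+Kt'|y-y'|,\qquad C(y',t')\ge c_mt'.
\]
The denominator in \eqref{eq:xi} absorbs the factor $t'$, and we find
\begin{equation}\label{eq:Xlip}
|X(y,t)-X(y',t')|\le K\big(\omega(y,y')+|y-y'|+|t-t'|\big).
\end{equation}
Since $\varrho=q(X)c-1$ and $X$ is bounded, all the regularity statements follow from
\eqref{eq:Xlip} and Lemma~\ref{lm:heat}.

\step{Fifth step. The whole family converges.}
Let $(c,\varrho,X)$ and $(\tilde c,\tilde\varrho,\tilde X)$ be the limits along two
subsequences, and let $m(t)=\sup_{\R\times[0,t]}|c-\tilde c|$. We have
$|C-\tilde C|\le t\,m(t)$ and $\tilde C\ge c_mt$. So \eqref{eq:xi} gives
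$|X-\tilde X|\le Km(t)$, and hence $|\varrho c-\tilde\varrho\tilde c|\le Km(t)$. By
\eqref{eq:clim},
\[
(\p_t-\p_{yy}+\lb)(c-\tilde c)=\tilde\varrho\tilde c-\varrho c,\qquad (c-\tilde c)(\cdot,0)=0 .
\]
Duhamel's formula yields $m(t)\le K\int_0^tm(s)\dd s$, and $m=0$ by Gronwall's lemma. Thus $c$,
and with it $X$ and $\varrho$, does not depend on the subsequence. This proves
Theorem~\ref{th:1}. \qed

\section{Equicontinuity of $c_\e$ (parabolic case)}
\label{sec:unif}

The following standard estimate uses only \eqref{as:c} and Lemma~\ref{lm:est}(i).

\begin{lemma}\label{lm:heat}
We have $|c_\e(y,t)-c_\e(y',t')|\le K\big(|y-y'|+|t-t'|^{1/2}\big)$.
\end{lemma}

\begin{proof}
The heat kernel $H_s$ has mass $1$, and it satisfies $\|\p_yH_s\|_{L^1}=(\pi s)^{-1/2}$ and
$\int|y|H_s\dd y\le\sqrt{2s}$. The function $f_\e=\lb c_B-\varrho_\e c_\e$ is uniformly
bounded, and
\[
c_\e(t+h)=e^{-\lb h}H_h*c_\e(t)+\int_0^he^{-\lb s}H_s*f_\e(t+h-s)\dd s .
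\]
Taking $t=0$, we get
\[
\|\p_yc_\e(h)\|_\infty\le\|\p_yc^0\|_\infty+K\int_0^\infty e^{-\lb s}s^{-1/2}\dd s\le K .
\]
Consequently $|H_h*c_\e(t)-c_\e(t)|\le K\sqrt h$ for every $t$, and the same formula gives
$|c_\e(t+h)-c_\e(t)|\le K(\sqrt h+h)$. This is the claim for $h\le1$. For $h>1$ we use that
$c_\e$ is bounded.
\end{proof}

\section{The elliptic coupling}
\label{sec:ell}

We now replace \eqref{eq:c} by
\begin{equation}\label{eq:ell}
-\p_{yy}c_\e+(\lb+\varrho_\e)c_\e=\lb c_B .
\end{equation}
This equation gives no uniform continuity in time, and \cite[Theorem~5.1]{MP} obtains only
weak limits of $c_\e$ and $\varrho_\e$. Strong limits are obtained in \cite{JS}, for the model
with mutations on a bounded domain, when the initial mass is close to a local equilibrium. In
the present setting no such condition is needed. We use upper and lower limits, in the spirit
of \cite{BP} and of the coupled upper and lower solutions in \cite{Pao}.

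\begin{theorem}[Elliptic case]\label{th:2}
Assume \eqref{as:rd}, \eqref{as:rho} and \eqref{as:u}. There are bounded continuous functions
$c,\varrho,X$ on $\R\times(0,\infty)$ such that the whole family of solutions of \eqref{eq:n},
\eqref{eq:ell} satisfies, for every $y$ and $t>0$,
\[
c_\e(y,t)\to c(y,t),\qquad\varrho_\e(y,t)\to\varrho(y,t),\qquad
n_\e(y,\cdot,t)\rightharpoonup\varrho(y,t)\,\delta_{X(y,t)} .
\]
Moreover $-\p_{yy}c+(\lb+\varrho)c=\lb c_B$, and \eqref{eq:R0}, \eqref{eq:X} and
\eqref{eq:Xlip} hold.
\end{theorem}

\begin{proof}
Lemma~\ref{lm:est} holds with the same proof. Assumption \eqref{as:rho} forces $\lb>1$, because
$\varrho_M>0$ and
\[
0<\varrho_m\le c_m\max q-1=\frac{(\lb-1)\varrho_M}{\lb+\varrho_M}.
\]
Let $\mu=\lb+\varrho_M$ and $E(y)=e^{-\sqrt\mu|y|}/(2\sqrt\mu)$, so that $\int E=1/\mu$.
Equation \eqref{eq:ell} reads
\begin{equation}\label{eq:green}
c_\e=E*\big[\lb c_B+(\varrho_M-\varrho_\e)c_\e\big].
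\end{equation}
Thus $|\p_yc_\e|\le K$, and along a subsequence $C_\e$ converges locally uniformly to some $C$.
The concentration argument of Section~\ref{sec:limit} uses only this convergence. It gives
\eqref{eq:conc} with $X=\xi(y,C)$, and $q_\e\to Q:=q(X)$ locally uniformly.

Fix $t>0$. Let $\overline c(y)$ and $\underline c(y)$ be the upper and lower limits of
$c_\e(y,s)$ as $\e\to0$ and $s\to t$. Define $\overline\varrho$ and $\underline\varrho$ in the
same way. Lemma~\ref{lm:est}(ii) gives
\[
Q\,\underline c\le1+\underline\varrho\le1+\overline\varrho\le Q\,\overline c .
\]
Both $\varrho_M-\varrho_\e$ and $c_\e$ are nonnegative and bounded, so Fatou's lemma in
\eqref{eq:green} yields
\[
\overline c\le E*\big[\lb c_B+(1+\varrho_M-Q\underline c)\,\overline c\big],\qquad
\underline c\ge E*\big[\lb c_B+(1+\varrho_M-Q\overline c)\,\underline c\big].
\]
The quadratic terms cancel when we subtract, and
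\[
\|\overline c-\underline c\|_\infty\le
\frac{1+\varrho_M}{\lb+\varrho_M}\,\|\overline c-\underline c\|_\infty .
\]
As $\lb>1$, we get $\overline c=\underline c=:c$, and then
$\overline\varrho=\underline\varrho=Qc-1=:\varrho$. The function $c$ is Lipschitz in $y$. It is
continuous in $t>0$, since it is a joint limit as $\e\to0$ and $s\to t$. Dominated convergence
gives $C=\int_0^tc\dd s$ and the equation for $c$. The convergence of $n_\e$ follows from
\eqref{eq:conc}, and \eqref{eq:Xlip} is proved as before.

Finally, the difference $w=c-\tilde c$ of the limits along two subsequences solves
\[
-\p_{yy}w+\big[\lb-1+Q(c+\tilde c)\big]w=(\tilde Q-Q)\,\tilde c^{\,2}.
\]
The maximum principle and \eqref{eq:xi} give
$\|w(t)\|_\infty\le K\int_0^t\|w(s)\|_\infty\dd s$. Hence $w=0$, and the whole family converges.
\end{proof}

\section{Conclusion}
\label{sec:concl}

In this model, the selected trait depends on the past only through the accumulated nutrient
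$\int_0^tc$, and it depends on this quantity in a Lipschitz way. This is why no compactness of
$\varrho_\e$ is needed to find the trait, and why the coupled limit is unique. The argument
uses the absence of mutations, through \eqref{eq:explicit}, and the fact that competition acts
through the single profile $d(x)$. It does not cover the mutation model of \cite{JS}. It is
natural to ask whether the cancellation in Section~\ref{sec:ell} can remove the smallness
condition there as well.

\end{document}
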